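\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\title{The lower-order term for sums of algebraic dilates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if $\lambda_1,\ldots,\lambda_k$ generate a number field of degree $d$, then every finite $A\subset\CC$ satisfies
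\[|A+\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq H(\lambda_1,\ldots,\lambda_k)|A|-O(|A|^{1-1/d}),\]
where $H(\lambda_1,\ldots,\lambda_k)$ is the optimal constant determined by Conlon and Lim. This replaces their $o(|A|)$ error term by the one they predicted. For every $k$ and $d$, there are dilates for which the exponent $1-1/d$ cannot be lowered. The proof uses two stability estimates in products of local fields to show that, after a suitable change of model, a near-extremal set has a boundary no larger in order than that of a box. We also obtain the same error term, with the optimal leading constant, for sums of two linear transformations.
\end{abstract}

\section{Introduction}

Given complex numbers $\lambda_1,\dots,\lambda_k$ and a finite set $A\subset\CC$, consider the sum of dilates
\[S(A):=A+\lambda_1\cdot A+\dots+\lambda_k\cdot A=\{a_0+\lambda_1a_1+\dots+\lambda_ka_k : a_0,\dots,a_k\in A\}.\]
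How small can $S(A)$ be when $|A|$ is given? For rational dilates, Bukh~\cite{B08} determined the answer up to an error of $o(|A|)$, which Balog and Shakan~\cite{BS14}, for $k=1$, and Shakan~\cite{S16}, for all $k$, reduced to a constant. If some $\lambda_l$ is transcendental, then the answer is superlinear in $|A|$ (see~\cite{CL22,KL06}).

This paper is about algebraic dilates. For $k=1$, Krachun and Petrov~\cite{KP23} conjectured the value of the leading constant and verified their conjecture for $\sqrt2$. It was then proved for numbers of the form $(p/q)^{1/d}$ by Conlon and Lim~\cite{CL23}, for algebraic integers by Krachun and Petrov~\cite{KP24} and in general by Conlon and Lim~\cite{CL25}, who also dealt with all $k$. To describe their result, let $K=\QQ(\lambda_1,\dots,\lambda_k)$ have degree $d$, ring of integers $\cO_K$ and complex embeddings $\sigma_1,\dots,\sigma_d$. Let $\fD=\{x\in\cO_K : x\lambda_l\in\cO_K\text{ for all }l\}$ be the denominator ideal and put
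\[H=H(\lambda_1,\dots,\lambda_k):=N_{K/\QQ}(\fD)\prod_{i=1}^d\bigl(1+|\sigma_i(\lambda_1)|+\dots+|\sigma_i(\lambda_k)|\bigr).\]
The main theorem of~\cite{CL25} is that $|S(A)|\geq H|A|-o(|A|)$, where $H$ is best possible. The saving in the error term is the square root of a $k$-times iterated logarithm. In~\cite[Section~10]{CL25}, Conlon and Lim suggest that $O(|A|^{1-1/d})$ should be attainable and point out that any power saving would be of interest.

Very recently, Yan~\cite{Y1,Y2} obtained an error term of this order in Bukh's conjecture on sums of linear transformations. The leading constant in that conjecture comes from the Brunn--Minkowski inequality and, for sums of dilates, equals
\[N_{K/\QQ}(\fD)\bigl(1+|N_{K/\QQ}(\lambda_1)|^{1/d}+\dots+|N_{K/\QQ}(\lambda_k)|^{1/d}\bigr)^d.\]
By H\"older's inequality, this is strictly less than $H$ unless, for each $l$, all conjugates of $\lambda_l$ have the same absolute value. For the golden ratio, for instance, it is $4$, while $H=2+\sqrt5$. Outside the case of equal absolute values, no power saving seems to have been known. Our main result gives the predicted bound for all algebraic dilates.

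\begin{thm}\label{thm:main}
If $\lambda_1,\dots,\lambda_k$ generate a number field of degree $d$, then there is a constant $C$ such that
\[|A+\lambda_1\cdot A+\dots+\lambda_k\cdot A|\geq H(\lambda_1,\dots,\lambda_k)|A|-C|A|^{1-1/d}\]
for every finite non-empty $A\subset\CC$.
\end{thm}

Combined with the construction in~\cite[Section~3.1]{CL25}, this shows that the minimum of $|S(A)|$ over sets of size $n$ is $Hn+O(n^{1-1/d})$. The next result, applied with $\lambda_1=\dots=\lambda_k=2^{1/d}$, shows that there is no pair $k,d$ for which Theorem~\ref{thm:main} holds with a smaller exponent.

\begin{prop}\label{prop:sharp}
Suppose that each of $\lambda_1,\dots,\lambda_k$ has a positive integer power in $\QQ\setminus\{0\}$. Then there are $c>0$ and arbitrarily large $A\subset K$ with $|S(A)|\leq H|A|-c|A|^{1-1/d}$.
\end{prop}

Theorem~\ref{thm:main} also has a matrix form. Following~\cite{CL23,CL25}, integer $d\times d$ matrices $\cL_0,\dots,\cL_k$ are \emph{irreducible} if they do not all map some non-zero proper subspace of $\QQ^d$ into a common subspace of the same dimension. They are \emph{coprime} if $|\det\mathcal P\det\mathcal Q|\geq1$ whenever $\mathcal P,\mathcal Q\in\mathrm{GL}_d(\QQ)$ make every $\mathcal P\cL_l\mathcal Q$ integral, and \emph{pre-commuting} if the $\mathcal P\cL_l$ commute for some $\mathcal P\in\mathrm{GL}_d(\QQ)$. In the last case, $\det(\sum_lx_l\cL_l)$ factorises over $\CC$ as $\prod_{i=1}^d\sum_la_{li}x_l$ and one sets $H(\cL_0,\dots,\cL_k)=\prod_{i=1}^d\sum_l|a_{li}|$.

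\begin{cor}\label{cor:linear}
If $\cL_0,\dots,\cL_k$ are pre-commuting, irreducible and coprime, then
\[|\cL_0A+\dots+\cL_kA|\geq H(\cL_0,\dots,\cL_k)|A|-O(|A|^{1-1/d})\]
for every finite non-empty $A\subset\ZZ^d$. In particular, this holds for every irreducible and coprime pair.
\end{cor}

For pairs, this has both the optimal leading constant of~\cite[Corollary~1.8]{CL25} and the error term of~\cite{Y1}. By a separate argument, we also prove the bound that Conlon and Lim conjectured for a particular triple which is not pre-commuting (Proposition~\ref{prop:example}).

\subsection{A sketch of the proof}

As in~\cite{CL25,KP24}, we reduce to the case where $A$ is a dense subset of a box $[-N,N]^d$ in $\cO_K\cong\ZZ^d$ and then compare with a continuous problem. Our continuous problem lives in a product of archimedean and non-archimedean completions of $K$, where its constant is exactly $H$. The non-archimedean factors take the place of the lattice densities of~\cite{CL25}. A related use of a profinite completion appears in~\cite{Y2}.

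Write $\omega(w)=|(A+w)\setminus A|$ and measure the boundary of $A$ by $P=\sum_i\omega(Me_i)$, where $e_1,\dots,e_d$ is a basis of $\cO_K$ and $M$ is a suitable constant. Replacing points by small cells gives $|S(A)|\geq H|A|-O(P)$. It is therefore enough to show that $P=O(N^{d-1})$ whenever $|S(A)|\leq H|A|$. We do this in three steps.
\begin{enumerate}
\item A stability estimate for the continuous problem gives $\omega(w)=O(P+\norm{w}N^{d-1})$ for $w\in M\cO_K$. The trivial bound is $O(\norm{w}P)$, so, if $P$ is large, long translations move $A$ little more than short ones do.
\item Krachun and Petrov~\cite{KP24} used the fact that $S(A)$ is locally at least as dense as $A$, since it contains a translate of $A$. Using two translates, we gain a constant multiple of $\omega(w)$, provided that $w\in M\fD^m$ for a large $m$. Step 1 shows that the errors in this argument, summed over $L$ scales, are essentially $O(P)$. Choosing the best scale, we get $\omega(w)\leq O(P/L)+O_{L,w}(N^{d-1})$.
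\item Any summand of $S(A)$ can play the role of $A$ in Step 2. The $k+1$ denominator ideals which arise have no common factor, so each $Me_i$ is a sum of $k+1$ vectors to which Step 2 applies. Hence $P\leq O(P/L)+O_L(N^{d-1})$ and we take $L$ to be a large constant.
\end{enumerate}

\subsection{Notation}

\begin{itemize}
\item We set $\lambda_0=1$. Zero dilates may be discarded, so we assume that $k\geq1$ and that every $\lambda_l$ is non-zero. Note that $\fD^{-1}=\sum_{l=0}^k\lambda_l\cO_K$.
\item We write $S(X)=\sum_{l=0}^k\lambda_l\cdot X$ for a subset $X$ of any $K$-vector space.
\item A fixed $\ZZ$-basis $e_1=1,e_2,\dots,e_d$ identifies $\cO_K$ with $\ZZ^d$ and $K_\RR=K\otimes\RR$ with $\RR^d$. The corresponding $\infty$-norm is $\norm{\cdot}$.
\item Haar measures are denoted by $\mu$. We put $\partial_wX=\mu((X+w)\setminus X)$, which is subadditive in $w$, and $t_+=\max(t,0)$.
\item Constants implied by $O(\cdot)$ and $\ll$ may always depend on the $\lambda_l$ and the basis.
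\end{itemize}

\subsection{Organisation of the paper}

Section~\ref{sec:cts} contains the continuous estimates and the proof of Proposition~\ref{prop:sharp}. Section~\ref{sec:red} gives the reduction to dense sets. Step 1 is carried out in Section~\ref{sec:bdry}. We study local densities in Section~\ref{sec:ld} and use them in Section~\ref{sec:dense} to complete Steps 2 and 3. Linear transformations are treated in Section~\ref{sec:lin} and we close with some open problems.

\section{The continuous version}\label{sec:cts}

For a place $v$ of $K$, let $K_v$ be the completion and let $|\lambda|_v$ be the factor by which multiplication by $\lambda$ scales Haar measure on $K_v$. Define
\[H_v=\Bigl(\sum_{l=0}^k|\lambda_l|_v^{1/n}\Bigr)^{n}\quad\text{if $v$ is archimedean and $n=[K_v:\RR]$},\]
and $H_\fp=\max_{0\le l\le k}|\lambda_l|_\fp=N_{K/\QQ}(\fp)^{\nu_\fp(\fD)}$ for a prime ideal $\fp$. For a finite set $\Sigma$ of places, let $G_\Sigma=\prod_{v\in\Sigma}K_v$ and $H_\Sigma=\prod_{v\in\Sigma}H_v$.

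If $\fm\subseteq\fD$ is a non-zero ideal and $\Sigma$ consists of the archimedean places and the primes dividing $\fm$, then $H_\Sigma=H$ and we write
\[G(\fm):=G_\Sigma=K_\RR\times\prod_{\fp\mid\fm}K_\fp.\]
We embed $K$ diagonally in this group. The closure of a fractional ideal $\fa$ in $\prod_{\fp\mid\fm}K_\fp$ is a compact open subgroup $\overline\fa$. If $\fb\subseteq\fa$ involve only primes dividing $\fm$, then $\fa/\fb\to\overline\fa/\overline\fb$ is an isomorphism, by the Chinese remainder theorem. We normalise $\mu$ so that $[0,1]^d\times\overline{\cO_K}$ has measure $1$.

\subsection{Nested sets}

When $X=Z\subset K_\RR$, the following inequality is due to Krachun and Petrov~\cite{KP23} for $k=1$ and to Conlon and Lim~\cite{CL25} for all $k$.

\begin{thm}\label{thm:nested}
For every $\Sigma$, there is $c\geq0$ such that
\[\mu(X+\lambda_1\cdot Z+\dots+\lambda_k\cdot Z)\geq H_\Sigma\,\mu(X)+c\,\mu(Z\setminus X)\]
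for all non-empty compact sets $X\subseteq Z\subset G_\Sigma$. If every prime in $\Sigma$ divides $\fD$, then we may take $c>0$.
\end{thm}

\begin{proof}
Let $Y_0,\dots,Y_k\subset K_v$ be non-empty and compact, with $\mu(Y_0)\geq s$ and $\mu(Y_l)\geq t\geq s\geq 0$ for $l\geq1$. Then
\begin{equation}\label{eq:local}
\mu\Bigl(\sum_l\lambda_l\cdot Y_l\Bigr)\geq H_vs+c_v(t-s).
\end{equation}
Indeed, for archimedean $v$, the Brunn--Minkowski inequality gives this with $c_v=|\lambda_1|_v$. If $v$ divides $\fD$, then $H_v=|\lambda_l|_v$ for some $l\geq1$ and the sum contains a translate of $\lambda_l\cdot Y_l$, so we may take $c_v=H_v$. For all other $v$, we have $H_v=1$ and take $c_v=0$.

We now induct on $|\Sigma|$, the case $\Sigma=\emptyset$ holding with $c=1$. Pick $v\in\Sigma$, let $\Sigma'=\Sigma\setminus\{v\}$ and let $c'$ be the constant for $\Sigma'$. Put $Y=X+\sum_{l\geq1}\lambda_l\cdot Z$. For $x\in G_{\Sigma'}$, let $a(x)$, $b(x)$ and $g(x)$ be the measures of the fibres of $X$, $Z$ and $Y$ above $x$. These functions are upper semicontinuous, so $a$ attains its maximum $\alpha$ at a point $x^*$ in the projection of $X$.

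For $0<t\leq\alpha$, \eqref{eq:local} gives $\{g\geq H_vt\}\supseteq\{a\geq t\}+\sum_{l\geq1}\lambda_l\cdot\{b\geq t\}$. By induction,
\[\mu\{g\geq H_vt\}\geq H_{\Sigma'}\,\mu\{a\geq t\}+c'\mu\{a<t\leq b\}.\]
For $t>\alpha$, \eqref{eq:local} gives $\{g\geq H_v\alpha+c_v(t-\alpha)\}\supseteq x^*+\sum_{l\geq1}\lambda_l\cdot\{b\geq t\}$. Hence, with $\gamma=\prod_{u\in\Sigma'}|\lambda_1|_u$,
\[\mu\{g\geq H_v\alpha+c_v(t-\alpha)\}\geq\gamma\,\mu\{a<t\leq b\}.\]
Since $\mu(Y)=\int_0^\infty\mu\{g\geq s\}\,ds$ and $\mu(Z\setminus X)=\int_0^\infty\mu\{a<t\leq b\}\,dt$, the result follows with $c=\min(H_vc',c_v\gamma)$.
\end{proof}

\begin{cor}\label{cor:fn}
Let $Z\subset G_\Sigma$ be a bounded Borel set and let $f:Z\to\RR$ and $g:G_\Sigma\to[0,\infty)$ be bounded Borel functions.
\begin{enumerate}
\item If $g(\sum_l\lambda_lx_l)\geq\min_lf(x_l)$ for all $x_0,\dots,x_k\in Z$, then $\int g\geq H_\Sigma\int_Zf$.
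\item If $g(\sum_l\lambda_lx_l)\geq f(x_0)$ for all $x_0,\dots,x_k\in Z$ and $\sup f\geq2\beta>0$, then, with $c$ as in Theorem~\ref{thm:nested},
\[\int g\geq H_\Sigma\int_Zf+c\beta\,\mu\{x\in Z:f(x)\leq\beta\}.\]
\end{enumerate}
\end{cor}

\begin{proof}
In the first case, $\{g>t\}$ contains $S(\{f>t\})$, so Theorem~\ref{thm:nested} and inner regularity give $\mu\{g>t\}\geq H_\Sigma\,\mu\{f>t\}$. In the second, it contains $\{f>t\}+\sum_{l\geq1}\lambda_l\cdot Z$, so for $\beta<t<2\beta$ we gain a further $c\,\mu\{f\leq\beta\}$. Now integrate over $t>0$.
\end{proof}

\subsection{Stability under translations}

We next show that a set which nearly attains $\mu(S(X))=H\mu(X)$ is nearly invariant under short archimedean translations. It is essential for us that the dependence on the deficit is linear.

\begin{thm}\label{thm:stab}
If $X\subseteq[-N,N]^d\times\overline{\cO_K}$ is a compact subset of $G(\fm)$ and $w\in K_\RR$, then
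\[\partial_{(w,0)}X\ll\mu(S(X))-H\mu(X)+\norm{w}N^{d-1}.\]
\end{thm}

We start with a consequence of the continuous form of Freiman's $3k-4$ theorem (see Ruzsa~\cite{R91}), including the standard proof.

\begin{lem}\label{lem:1d}
If $X,Y\subset\RR$ are non-empty and compact and $w\in\RR$, then
\[\mu(X+Y)\geq\mu(X)+\mu(Y)+\min\bigl(\mu(Y),(\partial_wX-|w|)_+\bigr).\]
\end{lem}

\begin{proof}
Let $\delta=\mu(X+Y)-\mu(X)-\mu(Y)\geq0$. As $\partial_wX\leq\mu(X)$, we may assume that $\delta<\min(\mu(X),\mu(Y))$. Translate the sets so that their convex hulls are $[0,D]$ and $[0,D']$. Since $\mu(X\cup(X+w))\leq D+|w|$, it suffices to prove that $D\leq\mu(X)+\delta$.

Let $\pi$ denote reduction modulo $D$. Since $0,D\in X$, each residue class that meets $X+Y$ contains more points of $X+Y$ than of $Y$. Thus $\mu(\pi(X+Y))\leq\mu(X)+\delta$, and the Raikov--Kneser inequality on the circle~\cite{K56} gives
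\[\min\bigl(D,\mu(X)+\mu(\pi(Y))\bigr)\leq\mu(\pi(X+Y))\leq\mu(X)+\delta.\]
If $D\geq D'$, then $\mu(\pi(Y))=\mu(Y)>\delta$ and we are done. If $D<D'$, the case just treated, with the sets exchanged, gives $D'\leq\mu(Y)+\delta$. Then $\mu(\pi(Y))\geq\mu(Y\cap[0,D])\geq D-\delta>D-\mu(X)$, so the minimum is again $D$.
\end{proof}

For the complex places, we insert this into Bonnesen's slicing proof of the Brunn--Minkowski inequality.

\begin{lem}\label{lem:2d}
Let $n\in\{1,2\}$, $0<\kappa\leq1$ and $w\in\RR^n$. If $X,Y\subset\RR^n$ are compact, $\mu(Y)\geq\kappa\mu(X)>0$ and $X$ has diameter at most $D$, then
\[\mu(X+Y)\geq\bigl(\mu(X)^{1/n}+\mu(Y)^{1/n}\bigr)^n+\tfrac{\kappa}{3}\bigl(\partial_wX-|w|D^{n-1}\bigr)_+.\]
\end{lem}

\begin{proof}
The case $n=1$ follows from Lemma~\ref{lem:1d}. For $n=2$, rotate so that $w$ is vertical and let $f$, $g$ and $h$ give the measures of the vertical fibres of $X$, $Y$ and $X+Y$. Writing $X_x$ for the fibre of $X$ above $x$, put $p(x)=(\partial_wX_x-|w|)_+\leq f(x)$. Then $\int p\geq(\partial_wX-|w|D)_+$. Set
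\[a=\sup f,\qquad b=\sup g,\qquad\theta=\min(1,b/a),\qquad F=f+\theta p,\qquad a'=\sup F,\]
so that $a\leq a'\leq(1+\theta)a$. Suppose that $0<t<1$, $F(x)>ta'$ and $g(y)>tb$. Then $f(x)>ta'/(1+\theta)\geq ta'-t\theta a\geq ta'-tb$, so Lemma~\ref{lem:1d} gives
\[h(x+y)\geq\min\bigl(F(x)+g(y),f(x)+2g(y)\bigr)>t(a'+b).\]
Therefore $\mu\{h>t(a'+b)\}\geq\mu\{F>ta'\}+\mu\{g>tb\}$. Integrating over $t$,
\[\mu(X+Y)\geq(a'+b)\Bigl(\frac{\int F}{a'}+\frac{\mu(Y)}b\Bigr)\geq\mu(X)+\mu(Y)+\frac b{a'}\mu(X)+\frac{a'}b\mu(Y)+\theta\int p.\]
If $\theta\geq\kappa/3$, we finish with the AM--GM inequality. Otherwise $a'/b\geq3/\kappa$, so that $\frac{a'}b\mu(Y)\geq2\sqrt{\mu(X)\mu(Y)}+\mu(X)$. This is also enough, since $\mu(X)\geq\partial_wX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
By subadditivity, we may assume that $w$ lies in a single archimedean factor $K_v\cong\RR^n$. Rescaling $\mu$ only affects the implied constant, so we use Lebesgue measure on $K_v$. Let $Z$ be the projection of $X$ to the product of the other factors. Then $\mu(Z)\ll N^{d-n}$ and the fibres $X_x\subset K_v$ have diameter at most some $D\ll N$. For $x\in Z$, put $p(x)=(\partial_wX_x-|w|D^{n-1})_+$.

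Given $x_0,\dots,x_k\in Z$, choose $i$ with $\mu(X_{x_i})$ minimal. We claim that
\[\mu\Bigl(\sum_l\lambda_l\cdot X_{x_l}\Bigr)\geq H_v\bigl(\mu(X_{x_i})+\eta p(x_i)\bigr)\]
for some $\eta>0$ depending only on the dilates. If $\mu(X_{x_i})=0$, the right-hand side vanishes. Otherwise, apply Lemma~\ref{lem:2d} to the sets $\lambda_i\cdot X_{x_i}$ and $\sum_{l\neq i}\lambda_l\cdot X_{x_l}$ and the vector $\lambda_iw$, with $\kappa=\min_{l,l'}|\lambda_l/\lambda_{l'}|_v$. Estimating the second set by the Brunn--Minkowski inequality, we get the lower bound $H_v\mu(X_{x_i})+\frac\kappa3|\lambda_i|_v\,p(x_i)$, which proves the claim.

Now apply Corollary~\ref{cor:fn}(1), with $f(x)=H_v(\mu(X_x)+\eta p(x))$ and $g$ the fibre measure of $S(X)$. This gives $\mu(S(X))\geq H\mu(X)+H\eta\int_Zp$, while $\int_Zp\geq\partial_{(w,0)}X-O(\norm{w}N^{d-1})$.
\end{proof}

\subsection{A construction}

We prove Proposition~\ref{prop:sharp} by counting the lattice points in an extremal polytope with rational facets.

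\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $t_l=|\lambda_l|$ and $t=\sum_{l=0}^kt_l>1$, so that $H=N_{K/\QQ}(\fD)t^d$. Let $g_l$ be the linear map on $K_\RR$ given by multiplying by $\lambda_l\in K$ and then dividing by the real scalar $t_l$. These maps commute and have finite order, so they generate a finite group, each element of which is a real multiple of a rational matrix. The intersection of the images of $[-1,1]^d$ under this group is an invariant polytope
\[\Omega=\{x:u(x)\leq1\text{ for all }u\in\cF\},\]
where $\cF$ contains one linear functional for each facet. Each $u$ is a multiple of a rational functional, so, for a lattice $\Lambda\subset K$, we have $u(\Lambda)=\delta_\Lambda(u)\ZZ$ with $\delta_\Lambda(u)>0$. Let $\alpha_u$ be $d$ times the volume of the cone from the origin over the facet of $u$. The map $u\mapsto ug_l$ permutes $\cF$ and preserves $\alpha_u$.

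For large $r$ and bounded $h:\cF\to\RR$, let $\Omega(r,h)=\{x:u(x)\leq r+h(u)\text{ for all }u\}$. If $r+h(u)\in u(\Lambda)$ for every $u$, then
\begin{equation}\label{eq:count}
\mu(K_\RR/\Lambda)\,|\Lambda\cap\Omega(r,h)|=r^d\mu(\Omega)+r^{d-1}\sum_u\alpha_u\bigl(h(u)+\tfrac12\delta_\Lambda(u)\bigr)+O(r^{d-2}).
\end{equation}
Indeed, the right-hand side is the volume of $\Omega(r,h+\delta_\Lambda/2)$, which contains the same points of $\Lambda$. To compare this volume with the left-hand side, tile space by parallelepipeds centred at the points of $\Lambda$. Only tiles meeting the boundary contribute to the difference, and $O(r^{d-2})$ of these are near two facets. Along a single facet, the layers of $\Lambda$ come in pairs at equal distances on either side. Paired layers have the same number of relevant tiles up to $O(r^{d-2})$ and, as the tiles are centrally symmetric, their contributions cancel.

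Take $A=\cO_K\cap r\Omega=\cO_K\cap\Omega(r,h)$, where $r+h(u)$ is $r$ rounded down to an element of $u(\cO_K)$. On $\lambda_l\cdot A$, the functional $u$ is at most $t_l(r+h(ug_l))$, a number which lies in $u(\lambda_l\cO_K)\subseteq u(\fD^{-1})$. Hence $S(A)\subseteq\fD^{-1}\cap\Omega(tr,h')$, where $h'(u)=\sum_lt_lh(ug_l)$ and $tr+h'(u)\in u(\fD^{-1})$. Since $\sum_u\alpha_uh'(u)=t\sum_u\alpha_uh(u)$, two applications of \eqref{eq:count} give
\[|S(A)|-H|A|\leq\frac H2r^{d-1}\sum_u\alpha_u\Bigl(\frac{\delta_{\fD^{-1}}(u)}t-\delta_{\cO_K}(u)\Bigr)+O(r^{d-2}).\]
The sum is a negative constant, because $\delta_{\fD^{-1}}\leq\delta_{\cO_K}$ and $t>1$.
\end{proof}

\section{Reduction to dense sets}\label{sec:red}

The following lemma is due to Conlon and Lim~\cite[Sections~4 and~5]{CL25} and was extended to more general matrices by Yan~\cite[Lemma~3.4]{Y2}. We include a condensed proof along the same lines. The standard tools it uses can all be found in~\cite{TV06}.

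\begin{lem}\label{lem:model}
There is $\varepsilon>0$ such that, for every finite non-empty $A\subset\CC$ with $|S(A)|\leq H|A|$, there are $N\geq1$ and $A'\subseteq\cO_K\cap[-N,N]^d$ with $|A'|=|A|\geq\varepsilon N^d$ and $|S(A')|\leq|S(A)|$.
\end{lem}

\begin{proof}
We may assume that $0\in A$ and $|A|\geq2$. By the Pl\"unnecke--Ruzsa inequality, if $|B+B_i|\ll|B|$ for each of a bounded number of sets $B_i$, then every signed sum of boundedly many $B_i$ has size $O(|B|)$. Consider those $\alpha$ for which our hypothesis implies $|A+\alpha\cdot A|\ll_\alpha|A|$. They include $\lambda_1,\dots,\lambda_k$ and are closed under inversion. They include $1$ and are closed under subtraction (take $B=A$) and multiplication (take $B=\alpha\cdot A$). Thus they include all of $K$, and any fixed sum of dilates of $A$ by elements of $K$ has size $O(|A|)$.

By Freiman's theorem, $A\subseteq Q=\{\sum_{j=1}^nx_jv_j:x_j\in\ZZ,\ |x_j|\leq L_j\}$, where $n\ll1$ and the $L_j$ are positive integers with $\prod_jL_j\ll|A|$. By Ruzsa's covering lemma, $Q$ is covered by $O(1)$ translates of $A-A$, so fixed sums of dilates of $Q$ by elements of $K$ also have size $O(|A|)$. Let $\Gamma=\cO_K^n$ and $\phi(x)=\sum_jx_jv_j$. Give $\Gamma\otimes\RR$ the norm $\norm{x}_*=\max_j\norm{x_j}/L_j$ and write $\Gamma(t)=\{x\in\Gamma:\norm{x}_*\leq t\}$. Then, for a constant $C_0\geq1$,
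\begin{enumerate}
\item[(a)] $\norm{\alpha x}_*\leq C_0\norm{\alpha}\norm{x}_*$ for all $\alpha\in K_\RR$ and all $x$;
\item[(b)] $\Gamma(1)$ spans $\Gamma\otimes\QQ$ over $K$ and $A\subseteq\phi(\Gamma(1))$;
\item[(c)] $|\phi(\Gamma(t))|\ll_t|A|$ for all $t$.
\end{enumerate}

Fix a positive integer $q\in\fD$ and let $p=2C_0q\sum_l\norm{\lambda_l}$. If $\phi(z)=0$ for some non-zero $z\in\Gamma(p)$, replace $\Gamma$ by $\Gamma/(\Gamma\cap Kz)$, with the quotient norm and the induced map. Properties (a) and (b) persist. So does (c): by rounding the coefficient of $z$ to $\cO_K$, a lattice point of norm at most $t$ in the quotient lifts to $\Gamma(t+C_0p)$. The rank drops each time, so after $O(1)$ steps there is no such $z$. Then $\phi$ is injective on $\Gamma(p/2)\supseteq\Gamma(1)$. Hence $|\Gamma(1)|\ll|A|$ and the lift $\tilde A\subseteq\Gamma(1)$ of $A$ satisfies $|S(\tilde A)|=|S(A)|$, since $q\cdot S(\tilde A)\subseteq\Gamma(p/2)$.

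Let $n$ now be the $\cO_K$-rank of $\Gamma$. Successively choose a shortest $u_j\in\Gamma$ outside the $K$-span of $u_1,\dots,u_{j-1}$ and put $\ell_j=\norm{u_j}_*\leq1$. In the coordinates given by $u_1,\dots,u_n$, the lattice $\Gamma$ contains $\cO_K^n$ with some index $I$, and the unit ball $B$ contains the box $B_0=\{x:\norm{x_j}\leq1/(nC_0\ell_j)\text{ for all }j\}$. Counting the points of $\cO_K^n$ in $B_0$ gives $\prod_j\ell_j^{-d}\ll|A|$. The ordinary successive minima of $\Gamma$ numbered $(j-1)d+1,\dots,jd$ are at least $\ell_j$, so Minkowski's second theorem gives
\[I\mu(B)\leq2^{nd}\prod_j\ell_j^{-d}\ll\mu(B_0).\]
Thus $I\ll1$ and, by convexity, $B\subseteq O(1)\cdot B_0$. It follows that $I\cdot\tilde A\subseteq\{x\in\cO_K^n:\norm{x_j}<T_j/2\text{ for all }j\}$ for some positive integers $T_j\ll1/\ell_j$. The $K$-linear map $x\mapsto\sum_jT_1\cdots T_{j-1}x_j$ sends this box injectively into $\cO_K\cap[-N,N]^d$, where $N=\prod_jT_j\ll|A|^{1/d}$. We take $A'$ to be the image of $I\cdot\tilde A$.
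\end{proof}

\section{The boundary of a dense set}\label{sec:bdry}

From here to the end of Section~\ref{sec:dense}, we fix $\varepsilon>0$, on which implied constants may depend, and a set $A\subseteq\cO_K\cap[-N,N]^d$ with $N\geq1$ and $|A|\geq\varepsilon N^d$. Let $q$ be the least positive integer with $q\lambda_l/\lambda_{l'}\in\cO_K$ for all $0\le l,l'\le k$ and define the constants
\[\beta=\frac{\varepsilon}{4\cdot3^d},\qquad J=\lceil4/\beta\rceil,\qquad M=q\,J!.\]
Note that $M\in\fD$. We put
\[\omega(w)=|(A+w)\setminus A|,\qquad P=\sum_{i=1}^d\omega(Me_i),\qquad\Delta=N^{d-1}+(|S(A)|-H|A|)_+.\]
The function $\omega$ is even and subadditive. Our goal is the following structural result.

\begin{thm}\label{thm:bdry}
Every such set $A$ satisfies $P\ll\Delta$.
\end{thm}

The first part of the next lemma explains why this suffices. The second is Step 1 of the sketch.

\begin{lem}\label{lem:thicken}
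We have $|S(A)|\geq H|A|-O(P)$. Moreover, $\omega(y)\ll P+\norm{y}\Delta$ for all $y\in M\cO_K$.
\end{lem}

\begin{proof}
We work in $G(M\cO_K)$. The cell $U=[0,M]^d\times\overline{M\cO_K}$ has measure $1$ and its translates by distinct elements of $\cO_K$ overlap in null sets. Its translates by $M\fD^{-1}$ form a locally finite cover of $K_\RR\times\overline{M\fD^{-1}}$, which contains the compact set $S(U)$. Since $M\fD^{-1}=S(M\cO_K)$, there is a finite set $T\subset M\cO_K$, independent of $A$, with $S(U)\subseteq S(T)+U$.

Let $A^-=\{a\in A:a+T\subseteq A\}$ and $X=A^-+U$. Then $|A\setminus A^-|\leq\sum_{t\in T}\omega(t)\ll P$ and $\mu(X)=|A^-|$. Also,
\[S(X)\subseteq S(A^-)+S(T)+U\subseteq S(A)+U,\]
so $\mu(S(X))\leq|S(A)|$. Theorem~\ref{thm:nested} now gives the first statement, and we also see that $\mu(S(X))-H\mu(X)\ll P+\Delta$.

If $y\in M\cO_K$ is non-zero, then $X+(y,0)=(A^-+y)+U$, since $U$ is invariant under $(0,y)$. By Theorem~\ref{thm:stab},
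\[\omega(y)\leq|A\setminus A^-|+|(A^-+y)\setminus A^-|=|A\setminus A^-|+\partial_{(y,0)}X\ll P+\norm{y}\Delta.\qedhere\]
\end{proof}

The main step towards Theorem~\ref{thm:bdry} is to improve the coefficient of $P$ for sufficiently divisible translations.

\begin{lem}\label{lem:key}
For every sufficiently large integer $L$, there is an $m$, independent of $A$ and $N$, such that
\[\omega(w)\leq O(P/L)+O_{L,w}(\Delta)\qquad\text{for all }w\in M\fD^m.\]
The first implied constant does not depend on $L$ or $w$.
\end{lem}

\section{Local densities}\label{sec:ld}

In this section, we prepare for the proof of Lemma~\ref{lem:key}. We work in $G=G(\fD)$, where the constant $c$ of Theorem~\ref{thm:nested} is positive. Implied constants are independent of $L$ and $w$ unless a subscript says otherwise.

\subsection{A chain of windows}

Fix $C_1\geq1$ with $\sum_{l\geq1}\lambda_l\cdot[-1,1]^d\subseteq[-C_1,C_1]^d$ and let $L\geq C_1$ be an integer. Choose $m_0$ so that the ideal $\fD^n+M\cO_K$ is the same for all $n\geq m_0$ and put $m=m_0+L+1$. Fix a non-zero $w\in M\fD^m$ and let
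\[z=\frac{w}{J!\,\lambda_1}\in\fD^m.\]
Let $r_0\geq\norm{w}$ be a multiple of $M^m$ which is sufficiently large in terms of $L$ and $w$. For $0\leq j\leq L+1$, define
\[r_j=L^jr_0,\qquad\fa_j=\fD^{m-j},\qquad U_j=[-r_j,r_j)^d\times\overline{\fa_j}.\]
The windows $U_j$ increase with $j$, and $r_j\cO_K\subseteq\fa_0\cap M\cO_K$. Put
\[\Theta=P/L+r_{L+1}\Delta.\]
To prove Lemma~\ref{lem:key}, we may assume that $N\geq2r_{L+1}$, since otherwise $\omega(w)\leq|A|=O_{L,w}(1)$. It then suffices to show that $\omega(w)\ll\Theta$. Lemma~\ref{lem:thicken} gives
\begin{equation}\label{eq:apriori}
\omega(y)\ll L\Theta\qquad\text{for all $y\in M\cO_K$ with $\norm{y}\leq2r_{L+1}$.}
\end{equation}

For a finite set $B\subset K$ and $x\in G$, define the \emph{local density}
\[\rho_j(B;x)=\frac{|B\cap(x+U_j)|}{\mu(U_j)},\]
so that $\int\rho_j(B;x)\,dx=|B|$. We abbreviate $\rho_j(A;x)$ to $\rho_j(x)$.

The set $I_j(x)=\cO_K\cap(x+U_j)$ is empty unless $x\in K_\RR\times\overline{\cO_K}$. For such $x$, pick $\gamma\in\cO_K$ congruent to the second component of $x$ modulo $\overline{\fa_0}$. Then $I_j(x)$ consists of the points of $\gamma+\fa_j$ in a half-open cube of side $2r_j$, so it is a set of representatives for $(\gamma+\fa_j)/2r_j\cO_K$. Hence $|I_j(x)|=\mu(U_j)$ and $\rho_j\leq1$. Moreover, modulo $M$, the set $I_j(x)$ is equidistributed over $\gamma+\fa_j+M\cO_K$, which does not depend on $j$.

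Finally, let
\[A^*=\{a\in A:a+iz\in A\text{ for some }1\leq i\leq J\},\qquad Z_j=A-U_j,\qquad R_j=A^*-U_j.\]
Thus $R_j\subseteq Z_j=\{\rho_j>0\}$ and both sets increase with $j$.

\begin{lem}\label{lem:rich}
If $x\notin R_j$, then $\rho_j(x)\leq\beta/2$.
\end{lem}

\begin{proof}
The set $B=A\cap(x+U_j)$ misses $A^*$, so $B,B+z,\dots,B+Jz$ are disjoint. They lie in one coset of $\fa_j$ and in a cube of side $2r_j+J\norm{z}$. As $r_0$ is large, this cube contains at most $2\mu(U_j)$ points of the coset. Hence $\rho_j(x)\leq2/J\leq\beta/2$.
\end{proof}

\subsection{Regularity}

We now use \eqref{eq:apriori} to control what happens when a window is resized or moved.

\begin{lem}\label{lem:compare}
For all $0\leq i,j\leq L+1$, we have $\int|\rho_i-\rho_j|\ll L\Theta$.
\end{lem}

\begin{proof}
When non-empty, $I_i(x)$ and $I_j(x)$ are equidistributed over the same $\kappa\leq M^d$ classes modulo $M$. Therefore
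\[|\rho_i(x)-\rho_j(x)|\leq\frac{\kappa}{\mu(U_i)\mu(U_j)}\sum_{y\in M\cO_K}\ \sum_{\substack{a\in I_i(x)\\a+y\in I_j(x)}}|1_A(a)-1_A(a+y)|.\]
A given pair $(a,y)$ occurs for a set of $x$ of measure $\mu(U_i\cap(U_j-y))$, which vanishes if $\norm{y}>2r_{L+1}$. Since $\sum_a|1_A(a)-1_A(a+y)|=2\omega(y)$ and
\[\sum_{y\in\cO_K}\mu(U_i\cap(U_j-y))=\int_{U_i}|I_j(-u)|\,du=\mu(U_i)\mu(U_j),\]
the lemma follows from \eqref{eq:apriori}.
\end{proof}

For $1\leq i\leq J$, let $B_i=(A+i\lambda_1z)\setminus A$. For $0\leq j\leq L$, let
\[V_j=[-C_1r_j,C_1r_j]^d\times\overline{\fa_{j+1}}.\]
This set is symmetric. It contains $\sum_{l\geq1}\lambda_l\cdot U_j$, since $\lambda_l\fa_j\subseteq\fa_{j+1}$, and it contains $t\lambda_1z=tw/J!$ for all integers $0\leq t\leq J!$.

\begin{lem}\label{lem:osc}
For each $0\leq j\leq L$, there is a bounded Borel function $E_j\geq0$ with $\int E_j\ll\Theta$ such that
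\[|\rho_{j+1}(B;x+u)-\rho_{j+1}(B;x)|\leq E_j(x)\]
for all $x\in G$, $u\in V_j$ and $B\in\{A,B_1,\dots,B_J\}$.
\end{lem}

\begin{proof}
Write $r=r_{j+1}$ and $s=C_1r_j\leq r$. For $1\leq n\leq d$, consider the slab
\[F_n=\{y\in[-2r,2r]^d:|y_n+r|\leq s\}\times\overline{\fa_{j+1}},\]
whose measure is $O(\mu(U_{j+1})/L)$. The second component of $u$ does not move the window $x+U_{j+1}$. We apply the first component one coordinate at a time. In the $n$th step, the regions lost and gained by the window are, in some order, $F$ and $F+2re_n$ for some $F\subseteq x+F_n$. Here we may regard $2re_n$ as an element of $K\subset G$, because it lies in $\fa_{j+1}$. The number of points of $B$ in the window therefore changes by at most $|(B\triangle(B-2re_n))\cap(x+F_n)|$. Let $E_j(x)$ be the sum of these quantities over all $n$ and $B$, divided by $\mu(U_{j+1})$. Each of our sets $B$ satisfies $|B\triangle(B-2re_n)|\leq4\omega(2re_n)$, so \eqref{eq:apriori} gives
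\[\int E_j\ll\frac1L\sum_{n=1}^d\omega(2re_n)\ll\Theta.\qedhere\]
\end{proof}

\section{Proof of the dense case}\label{sec:dense}

We keep the notation of Section~\ref{sec:ld}. For $0\leq j\leq L$, we will apply Corollary~\ref{cor:fn} twice to the function $g=\rho_{j+1}(S(A);\cdot)$, which satisfies
\begin{equation}\label{eq:g}
\int g=|S(A)|\leq H|A|+\Theta.
\end{equation}
The first application bounds the region where $A$ is present but sparse.

\begin{lem}\label{lem:sparse}
For $0\leq j\leq L$,
\[\mu\{x\in Z_j:\rho_{j+1}(x)\leq\beta\}\ll\Theta+\int_{G\setminus Z_j}\rho_{j+1}.\]
\end{lem}

\begin{proof}
Let $x_0,\dots,x_k\in Z_j$. For each $l\geq1$, choose $a_l\in A\cap(x_l+U_j)$. Put $b=\sum_{l\geq1}\lambda_la_l$ and $u=\sum_{l\geq1}\lambda_l(x_l-a_l)\in V_j$. Since $S(A)\supseteq A+b$, Lemma~\ref{lem:osc} gives
\[g\Bigl(\sum_l\lambda_lx_l\Bigr)\geq\rho_{j+1}(x_0+u)\geq f(x_0),\qquad\text{where }f=\rho_{j+1}-E_j.\]
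Let $\theta=\int E_j+\int_{G\setminus Z_j}\rho_{j+1}$, so that $\int_{Z_j}f\geq|A|-\theta$. We have $\mu(Z_j)\leq(3N)^d\leq|A|/(4\beta)$. If $\theta\geq|A|/2$, then $\mu(Z_j)\ll\theta$ and we are done. Otherwise $\sup_{Z_j}f\geq2\beta$, so Corollary~\ref{cor:fn}(2) gives
\[\int g\geq H(|A|-\theta)+c\beta\,\mu\{x\in Z_j:f(x)\leq\beta\}.\]
As $f\leq\rho_{j+1}$, the lemma follows from \eqref{eq:g}.
\end{proof}

The second application uses the two translates of $A$ supplied by each point of $A^*$.

\begin{lem}\label{lem:gain}
For $0\leq j\leq L$, we have $\omega(w)\ll\Theta+\mu(Z_{j+1}\setminus R_j)$.
\end{lem}

\begin{proof}
Let $x_0,\dots,x_k\in R_j$ and define $a_l$, $b$ and $u$ as in the previous proof, now with $a_l\in A^*$. There is some $1\leq i\leq J$ with $a_1+iz\in A$, so $S(A)$ contains the disjoint sets $A+b$ and $B_i+b$. By Lemma~\ref{lem:osc},
\[g\Bigl(\sum_l\lambda_lx_l\Bigr)\geq\rho_{j+1}(x_0)+\rho_{j+1}(B_i;x_0)-2E_j(x_0).\]
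Let $W=(A+w)\setminus A$. Since $w$ is the sum of $J!/i$ copies of $i\lambda_1z$, the set $W$ is covered by the translates $B_i+ti\lambda_1z$ with $0\leq t<J!/i$. Using Lemma~\ref{lem:osc} again,
\[\rho_{j+1}(W;x_0)\leq J!\,\bigl(\rho_{j+1}(B_i;x_0)+E_j(x_0)\bigr).\]
Thus, whatever the value of $i$, we have $g(\sum_l\lambda_lx_l)\geq f(x_0)$, where
\[f=\rho_{j+1}+\frac1{J!}\rho_{j+1}(W;\cdot)-3E_j.\]
Since $\rho_{j+1}(W;x)\leq\rho_{j+1}(x-w)\leq\rho_{j+1}(x)+E_j(x)$, we have $f\leq2\rho_{j+1}\leq2\cdot1_{Z_{j+1}}$ on all of $G$. Corollary~\ref{cor:fn}(1) now gives
\[\frac1H\int g\geq\int_{R_j}f\geq|A|+\frac{\omega(w)}{J!}-3\int E_j-2\mu(Z_{j+1}\setminus R_j),\]
and we conclude by \eqref{eq:g}.
\end{proof}

It remains to find a good scale.

\begin{proof}[Proof of Lemma~\ref{lem:key}]
We first show that
\begin{equation}\label{eq:total}
\mu(Z_L\setminus R_0)\ll L\Theta.
\end{equation}
As $\rho_L$ vanishes outside $Z_L$, Lemma~\ref{lem:compare} gives $\int_{G\setminus Z_L}\rho_{L+1}\ll L\Theta$. By Lemma~\ref{lem:sparse}, the part of $Z_L$ where $\rho_{L+1}\leq\beta$ then has measure $O(L\Theta)$. On the rest of $Z_L\setminus R_0$, Lemma~\ref{lem:rich} shows that $\rho_{L+1}-\rho_0>\beta/2$, so this part also has measure $O(L\Theta)$, by Lemma~\ref{lem:compare}. This proves \eqref{eq:total}.

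The sets $Z_{j+1}\setminus Z_j$ with $0\leq j<L$ are disjoint subsets of $Z_L\setminus R_0$, and the same is true of the sets $R_{j+1}\setminus R_j$. Hence there is some $j<L$ with
\[\mu(Z_{j+1}\setminus Z_j)+\mu(R_{j+1}\setminus R_j)\ll\Theta.\]
For this $j$, we have $\int_{G\setminus Z_j}\rho_{j+1}\leq\mu(Z_{j+1}\setminus Z_j)\ll\Theta$, so Lemmas~\ref{lem:rich} and~\ref{lem:sparse} give $\mu(Z_j\setminus R_{j+1})\ll\Theta$. Therefore
\[\mu(Z_{j+1}\setminus R_j)\leq\mu(Z_{j+1}\setminus Z_j)+\mu(Z_j\setminus R_{j+1})+\mu(R_{j+1}\setminus R_j)\ll\Theta,\]
and Lemma~\ref{lem:gain} yields $\omega(w)\ll\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdry}]
Fix $0\leq l\leq k$, divide all of $\lambda_0,\dots,\lambda_k$ by $\lambda_l$ and reorder them so that the $l$th comes first. This does not change $K$, $|S(A)|$, $M$ or $P$. The denominator ideal becomes $\fD_l=\lambda_l\fD$. Its norm is multiplied by $|N_{K/\QQ}(\lambda_l)|$ and the archimedean product in the definition of $H$ is divided by the same number, so $H$ and $\Delta$ are also unchanged. Lemma~\ref{lem:key} therefore holds with $\fD_l$ in place of $\fD$. Given $L$, we may use the same $m$ for all $l$ by taking the largest.

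Now $\sum_l\fD_l=\fD^{-1}\fD=\cO_K$, so no prime divides every $\fD_l$ and $\sum_l\fD_l^m=\cO_K$. We may thus write $Me_i=\sum_{l=0}^kw_{il}$, where the $w_{il}\in M\fD_l^m$ do not depend on $A$ or $N$. By subadditivity,
\[P\leq\sum_{i=1}^d\sum_{l=0}^k\omega(w_{il})\leq O(P/L)+O_L(\Delta).\]
If $L$ is a sufficiently large constant, the first term is at most $P/2$, so $P\ll\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $|S(A)|\leq H|A|$ and then, by Lemma~\ref{lem:model}, that $A\subseteq\cO_K\cap[-N,N]^d$ with $|A|\geq\varepsilon N^d$. In this case, $\Delta=N^{d-1}\ll|A|^{1-1/d}$. By Lemma~\ref{lem:thicken} and Theorem~\ref{thm:bdry},
\[|S(A)|\geq H|A|-O(P)\geq H|A|-O(|A|^{1-1/d}).\qedhere\]
\end{proof}

\section{Sums of linear transformations}\label{sec:lin}

\subsection{Pre-commuting families}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
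Discard any zero matrices. Conlon and Lim~\cite[Section~9]{CL25} show that the remaining $\cL_l$ are invertible and that there are a field $K=\QQ(\lambda_1,\dots,\lambda_k)$ of degree $d$ and a $\QQ$-linear isomorphism $\Phi:K\to\QQ^d$ such that $\cL_0^{-1}\cL_l\Phi(x)=\Phi(\lambda_lx)$ and $H(\cL_0,\dots,\cL_k)=H(\lambda_1,\dots,\lambda_k)$. Now apply Theorem~\ref{thm:main} to $\Phi^{-1}(A)$. Finally, an irreducible pair of non-zero matrices consists of invertible ones, so it is pre-commuting with $\mathcal P=\cL_0^{-1}$.
\end{proof}

\subsection{A family that is not pre-commuting}

As a test case for general families, Conlon and Lim~\cite[Section~10]{CL25} proposed the maps
\[\cL_0(x,y,z)=(y,-x,0),\qquad\cL_1(x,y,z)=(z,0,-x),\qquad\cL_2(x,y,z)=(0,z,-y)\]
and conjectured a lower bound of $8|A|-o(|A|)$. We confirm this with an error term which is sharp for cubes.

\begin{prop}\label{prop:example}
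Every finite $A\subset\ZZ^3$ satisfies $|\cL_0A+\cL_1A+\cL_2A|\geq8|A|-O(|A|^{2/3})$.
\end{prop}

\begin{proof}
Let $B_l=\cL_lA$ and assume that $0<|B_0+B_1+B_2|\leq8|A|$. The $B_l$ are copies of the three coordinate projections of $A$, so $|B_0||B_1||B_2|\geq|A|^2$ by the Loomis--Whitney inequality. Suppose that the $i$th coordinate takes $n_i$ values on $A$. The third coordinate vanishes on $B_0$ and takes at least $\max(n_1,n_2)$ values on $B_1+B_2$, so
\[8|A|\geq|B_0|\max(n_1,n_2)\geq|B_0|^{3/2}.\]
The same holds for $B_1$ with $n_1,n_3$ and for $B_2$ with $n_2,n_3$. Hence each $|B_l|$ has order $|A|^{2/3}$ and $n=\max_in_i\ll|A|^{1/3}$.

Compress the three sets in each coordinate direction in turn. This preserves their sizes and does not enlarge their sum (see~\cite{GT06}), so we may assume that each $B_l$ is a down-set in $\{0,\dots,n-1\}^3$, still lying in its coordinate plane. Let $X_l$ be the sum of $B_l$ and the unit square in that plane. Since $B=B_0+B_1+B_2$ is a down-set,
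\[\mu(X_0+X_1+X_2)=|B+\{0,1\}^3|\leq|B|+O(n^2).\]

The slices of $X_1$ at height $s$ and of $X_2$ at height $t$, when non-empty, are segments parallel to the first and second axes. Call their lengths $f(s)$ and $g(t)$. If $X_0$ has widths $w_1$ and $w_2$ along these axes, then $w_1w_2\geq|B_0|$ and the slice of $X_0+X_1+X_2$ at height $s+t$ has area at least
\[|B_0|+w_2f(s)+w_1g(t)+f(s)g(t)\geq4\sqrt{|B_0|f(s)g(t)}.\]
The Pr\'ekopa--Leindler inequality says that $\int h\geq2(\int f\int g)^{1/2}$ whenever $h(s+t)\geq\sqrt{f(s)g(t)}$ for all $s$ and $t$. Thus $\mu(X_0+X_1+X_2)\geq8\sqrt{|B_0||B_1||B_2|}\geq8|A|$.
\end{proof}

\section{Concluding remarks}

\noindent
{\bf Individual dilates.}
Theorem~\ref{thm:main} and Proposition~\ref{prop:sharp} determine the best exponent that depends only on $k$ and $d$. They do not determine the best exponent for each fixed tuple. Our construction needs an extremal body with rational facets, and we suspect that the error term is $o(|A|^{1-1/d})$ whenever some $\lambda_l$ has no rational power. We have not proved this, even for the golden ratio.

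\vspace{3mm}
\noindent
{\bf General matrices.}
The optimal leading constant for an arbitrary irreducible family remains unknown. Our proofs of Theorems~\ref{thm:nested} and~\ref{thm:stab} treat one place at a time and so rely on simultaneous diagonalisation. Substitutes for these two estimates would be needed to take the method further.

\end{document}
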